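\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\par\medskip}
\newenvironment{prfn}[1]{\medskip\noindent {\it Proof of #1} \ }{\hfill $\Box$\par\medskip}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\tr}{\operatorname{tr}}
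\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{The Inversion Symmetry of the WDVV Equations and Quantum Integrable Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the inversion symmetry of the WDVV equations acts on the quantum double ramification hierarchy of a cohomological field theory by a universal quantum reciprocal transformation followed by a quantum Miura transformation. Neither semisimplicity nor homogeneity is assumed, and the classical limit contains the theorem of Liu, Xu and Zhang on topological deformations. For semisimple theories of rank at least two we also prove the converse: the inversions give the only equivalences of this kind between different theories.
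\end{abstract}

\section{Introduction}

A solution of the Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations is a function $F(v^1,\dots,v^n)$ whose third derivatives $F_{\alpha\beta\gamma}$ have two properties:
\begin{itemize}
\item[i)] The matrix $\eta_{\alpha\beta}=F_{1\alpha\beta}$ is constant and has an inverse $\eta^{\alpha\beta}$;
\item[ii)] The product $e_\alpha\cdot e_\beta=\eta^{\gamma\nu}F_{\nu\alpha\beta}(v)\,e_\gamma$ on $V=\C^n$ is associative.
\end{itemize}
Repeated Greek indices are summed, and $\la\ ,\ \ra$ denotes the bilinear form $\eta$. When $\eta_{11}=0$ we choose the coordinates and the quadratic part of $F$ so that $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$ and $\p F/\p v^1=\frac12\la v,v\ra$. Dubrovin \cite[App.~B]{D} found that in this case the formulae
\begin{equation}\label{IS}
\begin{split}
&\hat v^1=\frac{\la v,v\ra}{2v^n},\qquad \hat v^i=\frac{v^i}{v^n}\quad(1<i<n),\qquad \hat v^n=-\frac1{v^n},\\
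&\hat F(\hat v)=(v^n)^{-2}\Big(F(v)-\frac12v^1\la v,v\ra\Big)
\end{split}
\end{equation}
give another solution, called the inversion of $F$.

Liu, Xu and Zhang \cite{LXZ} showed that the principal hierarchies of $F$ and $\hat F$ are related by the reciprocal transformation with density $v^n$, see also \cite{MS}. Their main result \cite[Theorem 6.2]{LXZ} concerns the topological deformations \cite{DZ} of these hierarchies: if $F$ is semisimple and conformal, then the two deformations are related by a reciprocal transformation and a Miura type transformation. The proof compares central invariants. It assumes the polynomiality of the second Hamiltonian structure, which was later established in \cite{LWZ}. Dunin-Barkowski, Shadrin and Spitz \cite{DSS} identified the inversion with an element of the Givental group, so that it acts on cohomological field theories (CohFTs); see also \cite{Bas}.

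The topological deformation is now known to be the classical limit of a quantum integrable system. Indeed, the Dubrovin-Zhang hierarchy of any CohFT is Miura equivalent \cite{BLS,BSS} to Buryak's double ramification (DR) hierarchy \cite{Bur}, which was quantized by Buryak and Rossi \cite{BR}. Nonlinear reciprocal transformations of some classical DR hierarchies were studied in \cite{BT}, but we know of no quantum counterpart. The difficulty is that the quantization is defined through Fourier modes in the spatial variable, while a reciprocal transformation makes this variable depend on the fields.

In this paper we lift the theorem of \cite{LXZ} to the quantum hierarchies and prove its converse. The results are the following.
\begin{itemize}
\item[i)] The reciprocal transformations of hydrodynamic type that preserve the Hamiltonian operator $\eta^{\alpha\beta}\p_x$ are labelled, after normalization, by vectors $b\in V$. Each of them lifts to an explicit automorphism $\Phi_b$ of the Lie algebra of quantum local functionals (Theorem \ref{thm-rec}).
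\item[ii)] For every CohFT with $\eta_{11}=0$, the quantum hierarchy of its inversion is obtained from the original one by $\Phi_{se_1}$, $s=1/v^n$, and a quantum Miura transformation, to all orders in the dispersion and quantization parameters (Theorem \ref{thm-main}). Setting $\hbar=0$ gives the theorem of \cite{LXZ} without the semisimplicity and conformality assumptions (Corollary \ref{cor-cl}).
\item[iii)] If $n\ge2$ and the quantum hierarchies of two semisimple CohFTs are related by some $\Phi_b$ and a quantum Miura transformation, then the two theories coincide or are related by an inversion (Theorem \ref{thm-conv}).
\end{itemize}
Here functionals are taken modulo constants, Casimirs and the generator of translations in $x$; see however Remark \ref{rmk-exact}. A classical analogue of iii), for linear reciprocal transformations and Legendre type symmetries, is proved in \cite{LWZ3}.

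We fix notation and collect the facts that we need on DR cycles in Sec.\,\ref{sec-2}. The quantum reciprocal transformations are constructed in Sec.\,\ref{sec-3}. In Sec.\,\ref{sec-4} we describe the inversion of a CohFT at an arbitrary base point. The main theorem is proved in Sec.\,\ref{sec-5} and its converse in Sec.\,\ref{sec-6}.

\section{Local Functionals, DR Cycles, and\\ Quantum Hierarchies}\label{sec-2}

We follow \cite{BR}, writing $\hbar$ for the parameter $\sqrt{-1}\,\hbar$ used there. Let $\K=\C[[\hbar,\e^2]]$. Introduce variables $p^\alpha_a$, $a\in\Z$, and put $p_a=p_a^\alpha e_\alpha$, $\p_{\alpha,a}=\p/\p p^\alpha_a$. Let $\W_k$ be the space of all formal sums, with coefficients in $\K$, of monomials $p^{\alpha_1}_{a_1}\cdots p^{\alpha_m}_{a_m}$ with $a_1+\dots+a_m=k$. On $\bigoplus_k\W_k$ we have the associative product and the Lie bracket
\begin{equation}\label{star}
f\star h=f\exp\Big(\hbar\sum_{a>0}a\,\eta^{\alpha\beta}\overleftarrow{\p}_{\!\alpha,a}\overrightarrow{\p}_{\!\beta,-a}\Big)h,\qquad
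\{f,h\}=\frac{f\star h-h\star f}{\hbar}.
\end{equation}
The indices contracted in $f$ are positive, and their sum is fixed by the remaining variables. So each coefficient of $f\star h$ involves finitely many coefficients of $f$ and $h$. For $f\in\W_{-k}$ and $h\in\W_k$ we put
\[\no{fh}=f\star h\quad(k\ge0),\qquad \no{fh}=h\star f\quad(k<0).\]
For the same reason, a sum of such products over $k\in\Z$ is finite in each coefficient. If one factor is a variable $p^\alpha_a$, then $\no{fh}=fh$. We also put
\[T_k=\frac12\sum_{i+j=k}\la p_i,p_j\ra,\qquad P=T_0-\frac{n\hbar}{24}.\]
Since $\{f,P\}=kf$ on $\W_k$, the element $P$ is central in $\W_0$, as are the $p_0^\alpha$.

\begin{dfn}
Write $f\in\W_0$, with symmetric coefficients, as
\begin{equation}\label{loc}
f=\sum_{m\ge0}\frac1{m!}\sum_{a_1+\dots+a_m=0}f_{\alpha_1\dots\alpha_m}(a_1,\dots,a_m)\,p^{\alpha_1}_{a_1}\cdots p^{\alpha_m}_{a_m}.
\end{equation}
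We say that $f\in\cL^N$ if the coefficient of $\hbar^i\e^{2j}$ in each $f_{\alpha_1\dots\alpha_m}$ is a polynomial of degree at most $2i+2j+N$. The elements of $\cL=\bigcup_N\cL^N$ are called quantum local functionals.
\end{dfn}
These are the integrals of differential polynomials in $u^\alpha=\sum_ap_a^\alpha e^{\sqrt{-1}ax}$, where $\int\cdot\,dx$ takes the constant Fourier coefficient. By \cite[Sec.~1.2]{BR},
\begin{equation}\label{brk}
\{\cL^N,\cL^{N'}\}\subset\cL^{N+N'+1},
\end{equation}
and at $\hbar=0$ the bracket is a constant multiple of the Poisson bracket of $\eta^{\alpha\beta}\p_x$. Let $Z$ be the $\K$-span of the central elements $1,p_0^1,\dots,p_0^n,P$. We work in the Lie algebra
\[\fL=\cL/Z.\]

\begin{lem}\label{lem-zero}
A local functional that vanishes at $p_0=0$ is a $\K$-linear combination of the $p_0^\alpha$.
\end{lem}
\begin{prf}
For $m\ge2$ the integer points with all $a_i\ne0$ are Zariski dense in the hyperplane $\sum a_i=0$. Hence only the term $m=1$ of \eqref{loc} can be nonzero.
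\end{prf}

Give the $p^\alpha_a$ weight $1$, and $\hbar,\e^2$ weight $2$. The bracket has weight $-2$. By \eqref{brk} the image of $\cL^{-1}$ in $\fL$ is a Lie subalgebra. Its elements vanish at $\hbar=\e=0$ and are at least quadratic in $p$, so all their terms have weight at least $4$. Thus this subalgebra is pronilpotent.

\begin{dfn}
A quantum Miura transformation is an automorphism of $\fL$ of the form $\cM=\exp\{\,\cdot\,,S\}$ with $S\in\cL^{-1}$.
\end{dfn}
These transformations form a group. At $\hbar=0$ they are canonical changes of variables $u^\alpha\mapsto u^\alpha+O(\e^2)$ given by differential polynomials.

Next we recall the properties of the cycles $\DR_g(a)\in H^{2g}(\Mb_{g,m})$, where $a=(a_1,\dots,a_m)$ and $\sum a_i=0$. We have $\DR_0=1$ and $\DR_g(0,\dots,0)=(-1)^g\lambda_g$, and $\DR_g(a,0)$ is the pull-back of $\DR_g(a)$. The class $\DR_g(a)$ is a polynomial in $a$ of degree at most $2g$ (Pixton and Zagier, see \cite{JPPZ,Sp1}), and $\lambda_g\DR_g(a)$ is homogeneous of degree $2g$ \cite{Hain}. For two markings $i,j$ define a class on $\Mb_{g,m}$ by
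\[
B^g_{i|j}(a)=\sum\frac{k_1\cdots k_l}{l!}\,\mathrm{gl}_*\big(\DR_{g_1}(a_I,k_1,\dots,k_l)\otimes\DR_{g_2}(a_{I'},-k_1,\dots,-k_l)\big).
\]
The sum is over the partitions $I\sqcup I'$ of the markings with $i\in I$, $j\in I'$, over $l\ge1$ and $g_1+g_2+l-1=g$, and over $k_1,\dots,k_l>0$. The map $\mathrm{gl}$ glues the $l$ pairs of new points. A factor is zero if it is unstable or if its arguments do not add up to zero.

\begin{thm}[\cite{BSSZ,Sp2}]\label{thm-DR}
\begin{itemize}
\item[i)] If $a_1=0$ and $a_2\ne0$, then
\[a_2\psi_2\DR_g(a)=B^g_{1|2}(a)-B^g_{2|1}(a).\]
\item[ii)] The pull-back of $\DR_g(a)$ by a separating gluing map is
\[\DR_{g_1}(a_I,k)\otimes\DR_{g_2}(a_{I'},-k),\qquad k=-\textstyle\sum_{i\in I}a_i.\]
\item[iii)] The pull-back of $\DR_g(a)$ by the map $\Mb_{g-1,m+2}\to\Mb_{g,m}$ that glues the last two points $\bullet,\circ$ is
\[\sum_{k\ge0}B^{g-1}_{\bullet|\circ}(a,k,-k)+\sum_{k<0}B^{g-1}_{\circ|\bullet}(a,k,-k).\]
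\end{itemize}
\end{thm}
Part i) is \cite[Theorem 5]{BSSZ}, and ii) is standard, see \cite[Sec.~4.1]{BGR}. Part iii) was found by Zvonkine; it is the untwisted case of the second main theorem of Spelier \cite{Sp2}.

By a CohFT on $(V,\eta)$ we always mean a system of classes $c_{g,m}:V^{\otimes m}\to H^{\rm even}(\Mb_{g,m})$ with the usual gluing properties and a flat unit \cite{PPZ}. The unit of $c$ is denoted by $e_1$. Its potential is $\sum_{m\ge3}\frac1{m!}\int_{\Mb_{0,m}}c_{0,m}(u,\dots,u)$. Let $\Lambda_g=\sum_j\hbar^{g-j}(-\e^2)^j\lambda_j$. For $x_1,\dots,x_l\in V[z]$ and $k\in\Z^l$ put
\begin{multline}\label{corr}
\lla x_1,\dots,x_l\rra_k=\sum_{g,m}\frac1{m!}\sum_{a\in\Z^m}\int_{\Mb_{g,l+m}}\DR_g(k,a)\,\Lambda_g\\
\times c_{g,l+m}\big(x_1(\psi_1),\dots,x_l(\psi_l),p_{a_1},\dots,p_{a_m}\big).
\end{multline}
The quantum DR Hamiltonians are $H_{\alpha,q}=\lla z^qe_\alpha\rra_0\in\cL^0$, $q\ge0$. They commute and satisfy \cite{BR}
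\begin{equation}\label{string}
H_{1,0}=P,\qquad \p_{1,0}H_{\alpha,q+1}=H_{\alpha,q}.
\end{equation}
The constant term of $P$ is the contribution of $\Mb_{1,1}$. At $\hbar=\e=0$ we obtain the Hamiltonians $\int\theta_{\alpha,q+1}(u)\,dx$ of the principal hierarchy. The Hessian of $\theta_{\alpha,q+1}$, viewed as an operator by means of $\eta$, is the multiplication by a vector field, and for $q=0$ this field is $e_\alpha$.

For dimensional reasons all terms of $H_{\alpha,q}$ have weight at least $q+2$, so infinite linear combinations of the Hamiltonians make sense.
\begin{dfn}
The quantum hierarchy of $c$ is the subspace $\cH(c)\subset\fL$ of all sums $\sum_{q\ge0}t^{\alpha,q}H_{\alpha,q}$ with $t^{\alpha,q}\in\C$.
\end{dfn}
The lowest terms $\la e_\alpha,u\cdots u\ra/(q+2)!$ of the $\theta_{\alpha,q+1}$, with $q+2$ factors $u$, are linearly independent. So an element of $\cH(c)$ is determined by its value at $\hbar=\e=0$.

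\section{The Quantum Reciprocal Transformations}\label{sec-3}

This section involves only the space $(V,\eta)$. For $b\in V$ consider the reciprocal transformation
\begin{equation}\label{rec}
\begin{split}
&d\hat x=\rho_b(u)\,dx,\qquad \rho_b(u)=1+\la b,u\ra+\tfrac14\la b,b\ra\la u,u\ra,\\
&\hat u=\sigma_b(u)=\rho_b(u)^{-1}\big(u+\tfrac12\la u,u\ra b\big).
\end{split}
\end{equation}
The special conformal map $\sigma_b$ is the time one flow of the vector field
\[Y_b=\tfrac12\la u,u\ra b-\la b,u\ra u,\]
and $\sigma_b^*\eta=\rho_b^{-2}\eta$. Hence the transformations with parameters $tb$, $t\in\C$, form a one-parameter group. They act on classical local functionals by $f\mapsto\hat f$, where $\hat f[\hat u]=f[u]$.

Reciprocal transformations of Hamiltonian operators were studied by Ferapontov and Pavlov \cite{FP} and by Liu and Zhang \cite{LZ}. By the criterion of \cite{LZ}, see also \cite[Sec.~4]{LXZ}, a density $\rho(u)$ keeps $\eta^{\alpha\beta}\p_x$ local if and only if $\p_\alpha\p_\beta\rho=C\eta_{\alpha\beta}$ and $\frac12\eta^{\alpha\beta}\p_\alpha\rho\,\p_\beta\rho=C\rho$ for a constant $C$. The solutions with $\rho(0)=1$ are exactly the $\rho_b$, and in the coordinates $\hat u$ the new operator is $\eta^{\alpha\beta}\p_{\hat x}$.

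To quantize \eqref{rec}, put $\ell_k=\la b,p_k\ra$, $\p_{b,k}=b^\alpha\p_{\alpha,k}$, and
\begin{equation}\label{Db}
K_b=\sum_{k\ne0}\frac1k\,\ell_kT_{-k},\qquad D_bf=\{f,K_b\}-P\star\p_{b,0}f,\qquad f\in\W_0.
\end{equation}
As $P$ is central, $D_b$ is a derivation of $(\W_0,\star)$. The series $K_b$ is familiar from the light-cone quantization of the string, where it is the oscillator part of a Lorentz generator \cite{GGRT}. It is not local, and neither term of $D_b$ preserves locality by itself.

\begin{thm}\label{thm-rec}
For $f\in\cL^N$ the series $D_bf$ is congruent modulo $\ell_0$ to an element $\cD_bf$ of $\cL^N$. This defines a derivation $\cD_b$ of the Lie algebra $\fL$. Its exponential $\Phi_b=\exp\cD_b$ is an automorphism of $\fL$, and at $\hbar=0$ it is induced by the reciprocal transformation \eqref{rec}.
\end{thm}
\begin{prf}
The series $K_b$ is cubic, and the three indices in a monomial add up to zero. So $\{f,K_b\}$ contains only single and double contractions. For $ij>0$ and $k=i+j$ we have
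\[\eta^{\alpha\mu}\eta^{\beta\nu}\p_{\mu,-i}\p_{\nu,-j}K_b=\frac{\eta^{\alpha\beta}}{k}\ell_k-\frac{b^\alpha}{i}p^\beta_k-\frac{b^\beta}{j}p^\alpha_k.\]
For $h\in\W_0$ we also have $P\star h=Ph+\frac\hbar2\sum_k|k|\,p_k^\gamma\,\p_{\gamma,k}h$. Substituting these formulae in \eqref{Db} we get
\begin{align}
D_bf={}&\sum_{k\ne0}\frac{\ell_k}{k}\sum_jj\,p^\alpha_{j-k}\,\p_{\alpha,j}f-\sum_{k\in\Z}T_k\,\p_{b,k}f+\frac{n\hbar}{24}\p_{b,0}f\nn\\
&+\hbar\sum_{k\ne0}\ \sideset{}{'}\sum_{i+j=k}\Big(\frac{ij}{2k}\,\ell_k\,\eta^{\alpha\beta}\p_{\alpha,i}\p_{\beta,j}f-j\,p^\gamma_k\,\p_{b,i}\p_{\gamma,j}f\Big).\label{Dexp}
\end{align}
Here $\sum'$ is $\operatorname{sgn}(k)$ times the sum over the integers $i$ between $0$ and $k$, the two endpoints being counted with weight $\frac12$. The term $-P\star\p_{b,0}f$ supplies the summand $k=0$ of the second sum, the third term, and the endpoint $i=0$ of $\sum'$. The endpoint $j=0$ contributes nothing.

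Now let $f\in\cL^N$ be given by \eqref{loc}. The second and third terms of \eqref{Dexp} belong to $\cL^N$. In the first term, $\frac1{m!}\ell_k\,p^{\alpha_1}_{a_1}\cdots p^{\alpha_m}_{a_m}$ with $k+\sum a_l=0$ occurs with the coefficient
\[\frac1k\sum_{l=1}^m(a_l+k)\,f_{\alpha_1\dots\alpha_m}(a_1,\dots,a_l+k,\dots,a_m).\]
The sum vanishes at $k=0$, since then $\sum a_l=0$. So this coefficient is a polynomial, and its degree does not exceed that of $f_{\alpha_1\dots\alpha_m}$.

For the last term, let $\phi(i)$ be a polynomial and let $\Sigma$ be the polynomial with $\Sigma(0)=0$ and $\Sigma(i+1)-\Sigma(i)=\phi(i)$. For both signs of $k$,
\[\sideset{}{'}\sum_{i+j=k}\phi(i)=\Sigma(k)+\frac12\big(\phi(k)-\phi(0)\big).\]
Thus $\sum'$ takes a polynomial in $i,j$ and other variables to a polynomial divisible by $k$, and raises the degree by at most one. It follows that the coefficients in the second line of \eqref{Dexp} are polynomials whose degree has grown by at most two. The factor $\hbar$ allows for this. If we use these polynomials to add the missing summands $k=0$, we add a multiple of $\ell_0$. This proves the first assertion.

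By Lemma \ref{lem-zero} the class of $\cD_bf$ in $\fL$ is well defined. We have $D_b1=0$, $D_bp_0^\alpha=-b^\alpha P$ and $D_bP=-\ell_0P$, so $\cD_b$ descends to $\fL$. Since $D_b$ is a derivation and $\ell_0$ is central, the local functional
\[\cD_b\{f,h\}-\{\cD_bf,h\}-\{f,\cD_bh\}\]
is divisible by $\ell_0$, and so it lies in $Z$. Hence $\cD_b$ is a derivation. It raises the weight by one, so its exponential is a well defined automorphism which preserves the image of each $\cL^N$.

Finally, let $\ell_0=0$ and let $\chi$ be the primitive of $\la b,u\ra$ with zero mean. To first order in $b$, \eqref{rec} gives $\hat x=x+\chi$ and
\[u(x)=\hat u(x)+\p_x(\chi\hat u)-\tfrac12\la\hat u,\hat u\ra b.\]
In Fourier modes, the resulting variation of $f$ is the sum of the first two terms of \eqref{Dexp}. By Lemma \ref{lem-zero}, $\cD_b|_{\hbar=0}$ is therefore the generator of the one-parameter group \eqref{rec}.
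\end{prf}

We call $\Phi_b$ a quantum reciprocal transformation. For example, with $\ell=\la b,u\ra$ and $\Delta=\eta^{\alpha\beta}\p_\alpha\p_\beta$, formula \eqref{Dexp} gives
\[
\cD_b\int h(u)\,dx=\int\Big(-Y_b(h)-\ell h+\hbar\Big(\frac n{24}\p_bh-\frac{\ell+\ell_{xx}}{12}\Delta h+\frac12u^\gamma_{xx}\p_b\p_\gamma h\Big)\Big)dx.
\]

\section{The Inversion of a Cohomological Field Theory}\label{sec-4}

In this section and the next, $c$ is a CohFT with $\eta_{11}=0$. Define $r\in\operatorname{End}V$ by $rx=\la e_1,x\ra e_1$. This operator is self-adjoint, $r^2=0$ and $re_1=0$. So $1-srz$, $s\in\C$, is a one-parameter subgroup of the Givental group. With the conventions of \cite{PPZ} we put
\[c^s=(1-srz).c.\]
This is the sum over stable graphs with $c$ at the vertices, $1+s\psi r$ on the legs and $-s\,e_1\otimes e_1$ on the edges. It is a CohFT with unit $e_1$, each of its classes is polynomial in $s$, and
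\begin{equation}\label{flow}
\p_sc^s_{g,m}(x_1,\dots,x_m)=\sum_{j=1}^m\psi_j\,c^s_{g,m}(\dots,rx_j,\dots)-\frac12\sum_\xi\xi_*c^s(x_1,\dots,x_m,e_1,e_1).
\end{equation}
Here $\xi$ runs over the maps that glue one ordered pair of points $\bullet,\circ$, and $e_1$ is inserted at these points. For separating $\xi$, the symbol $c^s$ means the product of the classes of the two components.

Let $F$ be a solution of the WDVV equations near a point $v_0$ with $v_0^n\ne0$, and suppose that the potential of $c$ is $F(v_0+u)$ without its terms of degree at most two. Let $L$ be the differential at $v_0$ of the map $v\mapsto\hat v$ in \eqref{IS}, and let $s=1/v_0^n$. Then $Le_1=e_1$ and $\la Lx,Ly\ra=s^2\la x,y\ra$. Hence
\begin{equation}\label{chat}
\hat c_{g,m}(Lx_1,\dots,Lx_m)=s^{2-2g}c^s_{g,m}(x_1,\dots,x_m)
\end{equation}
defines a CohFT on $(V,\eta)$, which we call the inversion of $c$. The next proposition justifies the name. For $v_0=(0,\dots,0,1)$ its first part is the main result of \cite{DSS}.

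\begin{prp}\label{prp-inv}
\begin{itemize}
\item[i)] The potential of $\hat c$ is the expansion of $\hat F$ at $\hat v(v_0)$, up to terms of degree at most two.
\item[ii)] Let $F$ be semisimple at $v_0$ and conformal, with Euler vector field $E=\sum_\alpha(1-\frac d2-\mu_\alpha)v^\alpha\p_\alpha$ as in \cite{LXZ}. If $c$ is the homogeneous CohFT of $F$, then $\hat c$ is the homogeneous CohFT of $\hat F$.
\end{itemize}
\end{prp}
\begin{prf}
Let $F^s$ be the potential of $c^s$. Put $T=\frac12\la u,u\ra$, $\rho=1+su^n$ and $\sigma=\sigma_{se_1}$. Then $\p_1F^s=T$ and $T\circ\sigma=T/\rho$. By \eqref{flow} and the dilaton equation,
\[\p_sF^s=u^n(u^\alpha\p_\alpha-2)F^s-\tfrac12T^2,\quad\mbox{that is,}\quad(\p_s+Y_{e_1}+2u^n)F^s=\tfrac12T^2.\]
Hence $\p_s(\rho^2F^s\circ\sigma)=\frac12T^2$, and $F^s\circ\sigma=\rho^{-2}(F^0+\frac s2T^2)$.

Take $s=1/v_0^n$, $v=v_0+u$ and $y=u^1+sT$. Then $v^n=\rho/s$, $\sigma=(y,u^2,\dots,u^n)/\rho$ and $1/\rho=1-s\sigma^n$. Also $\frac12\la v,v\ra=y/s+\lambda$, where $\lambda$ is an affine function of $u^2,\dots,u^n$. So $\hat v$ is affine in $\sigma$, which means that $\hat v=\hat v(v_0)+L\sigma$. Modulo polynomials of degree at most two in $y,u^2,\dots,u^n$, the normalization $\p_1F=\frac12\la v,v\ra$ gives $F(v)\equiv F^0+(u^1)^2/(2s)+u^1\lambda$. Therefore
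\[F(v)-\frac12v^1\la v,v\ra\equiv F^0+\frac{(u^1)^2}{2s}-\frac{u^1y}{s}\equiv F^0+\frac s2T^2.\]
Dividing by $(v^n)^2$, we see that $\hat F(\hat v)-s^2F^s(\sigma)$ has degree at most two in $\sigma$. This proves i).

For ii) we use Teleman's theorem \cite{Tel}, see also \cite{PPZ}. The homogeneous CohFT is $R.\omega$, where $\omega$ is its degree zero part and $R=1+O(z)$ is the unique solution of
\[(z\p_z+\mu+U/z)R=RU/z.\]
Here $U$ is the multiplication by $E$ at $v_0$, and $-\mu$ is the skew-adjoint part of $\nabla E$. We have $\mu r=-\frac d2r=-r\mu$ and $rUr=\la e_1,E\ra r=\frac{1-d}sr$, so
\[(1-srz)\circ(z\p_z+\mu+U/z)\circ(1+srz)=z\p_z+\mu+s[U,r]+U/z.\]
The map \eqref{IS} preserves the product and $E$, and multiplies the metric by $(v^n)^{-2}$ \cite{D}. For the new Levi-Civita connection at $v_0$ we get
\[\hat\nabla_xE=\nabla_xE-s\la e_1,x\ra E+s\la x,E\ra e_1-s\la e_1,E\ra x.\]
Thus $\hat\mu=\mu+s[U,r]$ and $\hat U=U$ after identification by $L$. The $R$-matrix of $\hat F$ is therefore $(1-srz)R$. The factor $s^{2-2g}$ in \eqref{chat} accounts for the rescaling of the metric, and ii) follows.
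\end{prf}

Denote by $H^s_{\alpha,q}$ and $\hat H_{\alpha,q}$ the quantum Hamiltonians of $c^s$ and $\hat c$. By \eqref{chat} they differ only by a linear change of variables and a rescaling of the parameters, compatible with \eqref{star}:
\begin{equation}\label{scale}
L^\beta_\alpha\,\hat H_{\beta,q}(Lp;\,s^2\hbar,\,s\e)=s^2H^s_{\alpha,q}(p;\,\hbar,\,\e).
\end{equation}
So it suffices to study $c^s$.

\section{The Inversion of the Quantum Hierarchies}\label{sec-5}

\begin{thm}\label{thm-main}
Let $c$ be any CohFT with $\eta_{11}=0$. For every $s\in\C$ there is a quantum Miura transformation $\cM_s$ such that in $\fL$
\begin{equation}\label{main}
H^s_{\alpha,q}=\cM_s\,\Phi_{se_1}\big(H_{\alpha,q}+s\,\delta^n_\alpha H_{1,q+1}\big),\qquad \alpha=1,\dots,n,\quad q\ge0.
\end{equation}
In particular $\cH(c^s)=\cM_s\Phi_{se_1}\cH(c)$.
\end{thm}

We first compute the derivative of the Hamiltonians in $s$. Form the series \eqref{corr} for the theory $c^s$, and put
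\[J_{-k}=\lla e_1\rra_k\in\W_{-k},\qquad K=\sum_{k\ne0}\frac1k\,p^n_kJ_{-k}.\]
The formula below has the same shape as the bilocal deformations of \cite{BBL} and the $T\bar T$ type deformations of \cite{SZ}.

\begin{lem}\label{lem-var}
Modulo $p_0^n$, the Hamiltonian $H=H^s_{\alpha,q}$ satisfies
\begin{equation}\label{var}
\p_sH\equiv\{H,K\}-P\star\p_{1,0}H+\delta^n_\alpha H^s_{1,q+1}.
\end{equation}
\end{lem}
\begin{prf}
When two curves are glued at $l$ pairs of points, $\Lambda_g$ pulls back to $\hbar^{l-1}\Lambda_{g_1}\otimes\Lambda_{g_2}$, and $c^s$ pulls back to a product of two classes contracted with $l$ copies of $\eta^{-1}$. Comparing with \eqref{star} we get the following rule. If $\DR_g$ is replaced in \eqref{corr} by $B^g_{i|j}$, where $i,j$ are distinguished markings, the result is the sum of
\begin{equation}\label{rule}
\hbar^{-1}(f\star h-fh)
\end{equation}
over the distributions of the other distinguished markings. Here $f$ and $h$ are the series \eqref{corr} of the components that carry $i$ and $j$ respectively.

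Put $A_{-k}=\lla z^qe_\alpha,ze_1\rra_{0,k}$. Theorem \ref{thm-DR} i) with the rule \eqref{rule}, and the definition \eqref{star}, give respectively
\begin{equation}\label{comm}
\{H,J_{-k}\}=kA_{-k},\qquad\{H,p_k^n\}=-k\,\p_{1,-k}H,\qquad k\ne0.
\end{equation}
We write $K=\sum_{k\ne0}\frac1k\no{J_{-k}\,p^n_k}$ and apply the derivation $\{H,\cdot\,\}$. It preserves each $\W_k$, and so it respects the ordering of the factors. We obtain
\begin{equation}\label{HK}
\{H,K\}=\sum_{k\ne0}\big(p_k^nA_{-k}-\no{J_{-k}\,\p_{1,-k}H}\big).
\end{equation}

Now insert \eqref{flow} in the definition of $H$. In the first sum of \eqref{flow}, the distinguished marking contributes $\delta^n_\alpha H^s_{1,q+1}$ and the other markings contribute $\sum_{k\in\Z}p_k^nA_{-k}$.

For the second sum we use the projection formula. Suppose that $\bullet$ and $\circ$ carry the integers $k$ and $-k$ and lie on two different components. According to the position of the distinguished marking, the series of these components are
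\[(f,h)=(J_{-k},\ \p_{1,-k}H)\quad\mbox{or}\quad(f,h)=(\p_{1,k}H,\ J_k).\]
By Theorem \ref{thm-DR} ii), the separating maps $\xi$ contribute the sum of the products $fh$ over these pairs and over $k\in\Z$. For the nonseparating map we have $\xi^*\Lambda_g=\hbar\Lambda_{g-1}$. By Theorem \ref{thm-DR} iii) and \eqref{rule}, it contributes $f\star h-fh$ for $k\ge0$ and $h\star f-fh$ for $k<0$. So the sum over all $\xi$ gives
\[\sum_{k\in\Z}\big(\no{J_{-k}\,\p_{1,-k}H}+\no{(\p_{1,k}H)\,J_k}\big)=2\sum_{k\in\Z}\no{J_{-k}\,\p_{1,-k}H},\]
where for $k=0$ we used that $J_0=P$ is central in $\W_0$. Altogether
\[\p_sH=\delta^n_\alpha H^s_{1,q+1}+\sum_{k\in\Z}\big(p_k^nA_{-k}-\no{J_{-k}\,\p_{1,-k}H}\big).\]
The summand $k=0$ is $p_0^nA_0-P\star\p_{1,0}H$, and the other summands give \eqref{HK}.
\end{prf}

\begin{prfn}{Theorem \ref{thm-main}}
We first show that the nonlocal part of $K$ does not depend on the CohFT. The genus zero part of $J_{-k}$ is $T_{-k}$, because for $m\ge3$ the integrand in \eqref{corr} is pulled back from $\Mb_{0,m}$. The terms with $m=0$ do not occur for $k\ne0$. For $g,m\ge1$ the coefficient of $J_{-k}$ is a polynomial of degree at most $2g$ on the hyperplane $k+a_1+\dots+a_m=0$. It vanishes at $k=0$, where the integrand is pulled back from $\Mb_{g,m}$. Its quotient by $k$ is thus a polynomial of degree at most $2g-1$. These quotients are the coefficients of a local functional $Q_s$ with
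\begin{equation}\label{Q}
K\equiv K_{e_1}+Q_s\pmod{p_0^n},\qquad Q_s\in\cL^{-1}.
\end{equation}
By \eqref{Db}, \eqref{var}, \eqref{Q} and Lemma \ref{lem-zero}, we have in $\fL$
\begin{equation}\label{ode}
\p_sH^s_{\alpha,q}=\cD_{e_1}H^s_{\alpha,q}+\{H^s_{\alpha,q},Q_s\}+\delta^n_\alpha H^s_{1,q+1}.
\end{equation}

Write $\Phi=\Phi_{se_1}=\exp(s\cD_{e_1})$ and $G^s_{\alpha,q}=\Phi^{-1}(H^s_{\alpha,q}-s\delta^n_\alpha H^s_{1,q+1})$. Since $n\ne1$ and $\Phi$ is an automorphism, \eqref{ode} becomes
\[\p_sG^s_{\alpha,q}=\{G^s_{\alpha,q},\Phi^{-1}Q_s\},\qquad G^0_{\alpha,q}=H_{\alpha,q}.\]
In each weight both sides are polynomials in $s$. By Theorem \ref{thm-rec}, $\Phi^{-1}Q_s$ lies in the image of $\cL^{-1}$, which is a pronilpotent Lie algebra. So the Magnus series of this linear equation, formed from integrals of iterated brackets of $\Phi^{-1}Q_s$, converges to an element $S'_s$ of that image. It is independent of $\alpha,q$, and $G^s_{\alpha,q}=\exp\{\,\cdot\,,S_s'\}H_{\alpha,q}$.

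Put $S_s=\Phi S_s'$ and $\cM_s=\exp\{\,\cdot\,,S_s\}$. Then $\cM_s$ is a quantum Miura transformation, and
\[H^s_{\alpha,q}-s\delta^n_\alpha H^s_{1,q+1}=\cM_s\Phi H_{\alpha,q}.\]
Adding $s\delta^n_\alpha$ times the same identity for the indices $(1,q+1)$, we obtain \eqref{main}.
\end{prfn}

\begin{rmk}\label{rmk-exact}
All congruences in this proof hold modulo $p_0^n$ alone, and $D_{e_1}p_0^n=0$. So the same argument proves \eqref{main} exactly, with $\exp(sD_{e_1})$ in place of $\Phi_{se_1}$, in the associative algebra $\W_0/(p_0^n)$. Classically, the condition $p_0^n=0$ says that the reciprocal transformation preserves the length of the circle.
\end{rmk}

We now pass to the classical limit. Let $c$ and $\hat c$ be as in \eqref{chat}. We denote by $w^\alpha$ the dependent variables of the Dubrovin-Zhang hierarchy of $c$, and expand all coefficients at $v_0$.

\begin{cor}\label{cor-cl}
The reciprocal transformation with density $w^n$, followed by a Miura type transformation, takes the Dubrovin-Zhang hierarchy of $c$ to that of $\hat c$.
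\end{cor}
\begin{prf}
At $\hbar=0$ the coefficient of $\e^{2g}$ has differential degree exactly $2g$ in the Hamiltonians, and exactly $2g-1$ in $Q_s$ and hence in $S_s$. So $\cM_s$ becomes a Miura type transformation in the usual graded sense. The two sides of \eqref{main}, computed with the substitution \eqref{rec}, differ by an element of $Z$, which by homogeneity does not depend on $\e$. Both transformations preserve the Hamiltonian operator. Hence they take the linear span of the flows of the classical DR hierarchy of $c$ to that of $c^s$. Multiply the new spatial variable by $v_0^n$. The density becomes $v_0^n+u^n$, and by \eqref{scale} we arrive at the DR hierarchy of $\hat c$.

By \cite{BLS,BSS} the DR and Dubrovin-Zhang hierarchies of a CohFT are related by a Miura type transformation of the form $w^\alpha=v_0^\alpha+u^\alpha+\p_x\chi^\alpha$, where the $\chi^\alpha=O(\e)$ are differential polynomials. We apply this to $c$ and to $\hat c$. The spatial variables defined by the densities $w^n$ and $v_0^n+u^n$ differ by $\chi^n$. By Taylor's formula, the two transformed hierarchies differ by a Miura type transformation. Finally, a flow in the span is determined by its dispersionless limit, so the times correspond as they do for the principal hierarchies in \cite[Proposition 3.2]{LXZ}.
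\end{prf}

For a semisimple conformal $F$, the topological deformation is the Dubrovin-Zhang hierarchy of the homogeneous CohFT \cite{DZ,BPS}. By Proposition \ref{prp-inv} ii), this case of the corollary is Theorem 6.2 of \cite{LXZ}.

\section{The Converse in the Semisimple Case}\label{sec-6}

We now drop the assumption $\eta_{11}=0$. A CohFT is semisimple if its Frobenius algebra has an orthonormal basis $\varphi_1,\dots,\varphi_n$ with $\varphi_i\cdot\varphi_j=\delta_{ij}\kappa_i\varphi_i$, $\kappa_i\ne0$. Its unit is then $\sum_i\varphi_i/\kappa_i$. Its degree zero part $\omega$ satisfies $\omega_{g,m}(\varphi_i,\dots,\varphi_i)=\kappa_i^{2g-2+m}$ and vanishes on mixed arguments.

\begin{thm}\label{thm-conv}
Let $c,\tilde c$ be semisimple CohFTs on $(V,\eta)$, where $n\ge2$. Let $e_1$ be the unit of $c$, and let $b\in V$. There exists a quantum Miura transformation $\cM$ with
\begin{equation}\label{equiv}
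\cH(\tilde c)=\cM\,\Phi_b\,\cH(c)
\end{equation}
if and only if either $b=0$ and $\tilde c=c$, or $\eta_{11}=0$, $b=se_1$ and $\tilde c=c^s$ for some $s\ne0$.
\end{thm}

\begin{lem}\label{lem-b}
If \eqref{equiv} holds, then the unit of $\tilde c$ is $e_1$, and $b=se_1$ with $s\,\eta_{11}=0$.
\end{lem}
\begin{prf}
Put $\hbar=0$, and say that a term of degree $m$ in $p$ with coefficient $\e^{2g}$ has order $g+m$. The operators $\cD_b$ and $\{\,\cdot\,,S\}$, $S\in\cL^{-1}$, raise the order. So $\cM\Phi_b$ does not change the lowest order part of an element of $\fL$. For dimensional reasons $H_{\alpha,q}$ has order at least $q+2$, and its part of order $q+2$ depends only on $\omega$. A combination of the $H_{\alpha,0}$ has no part of order two in $\fL$ only if it is a multiple of $H_{1,0}\in Z$. Hence the lowest parts of order three that occur in $\cH(c)$ come from the $H_{\alpha,1}$. They span the same space as the KdV Hamiltonians
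\[\int\Big(\frac{y_i^3}{6}+\frac{\e^2}{24}\,\kappa_i\,y_i\,\p_x^2y_i\Big)dx,\qquad y_i=\la\varphi_i,u\ra,\quad i=1,\dots,n.\]
The only cubes of linear forms in the span of the $y_i^3$ are the multiples of a single $y_i^3$. So this space determines the pairs $(\varphi_i,\kappa_i)$ up to their order and the sign of each pair. Thus it determines the unit, and the units of $c$ and $\tilde c$ agree.

Now put also $\e=0$. Then $\cM$ is the identity, and $\Phi_b$ takes a density $h$ to the density $\hat h$ with $\hat h\circ\sigma_b=h/\rho_b$. For the Levi-Civita connection of $\sigma_b^*\eta=\rho_b^{-2}\eta$ we have, modulo multiples of $\eta$,
\[\hat\nabla^2(h/\rho_b)\equiv\rho_b^{-1}\nabla^2h-h\rho_b^{-2}\nabla^2\rho_b\equiv\rho_b^{-1}\nabla^2h.\]
The densities of elements of $Z$ have scalar Hessians. The common eigenlines of the Hessians of the densities of a semisimple principal hierarchy are the lines spanned by the idempotents. Therefore $\sigma_b$ takes the $n$ idempotent line fields of $c$ to those of $\tilde c$.

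Let $\mathfrak g$ be the Lie algebra of formal vector fields that preserve each idempotent line field of $c$. If an element of $\mathfrak g$ vanishes at the origin, then its linear part is diagonal in the basis $\varphi_i$, and so it is self-adjoint. The structure constants of both theories are independent of $u^1$, so $\mathfrak g$ contains the constant field $e_1$ and the field
\[\sigma_b^*e_1=e_1+[Y_b,e_1]+\tfrac12[Y_b,[Y_b,e_1]]+\cdots.\]
For any constant field $\zeta$ we have
\begin{equation}\label{rot}
[Y_b,\zeta]=\la b,\zeta\ra u+\la b,u\ra\zeta-\la\zeta,u\ra b.
\end{equation}
This linear field is self-adjoint only if $b\wedge\zeta=0$. Applying this to the linear part of $\sigma_b^*e_1-e_1\in\mathfrak g$, we get $b=se_1$.

Put $\gamma=s\,\eta_{11}$ and $X=u^\alpha\p_\alpha$. Then $[Y_b,e_1]=\gamma X$ and $[Y_b,X]=-Y_b$, so $\sigma_b^*e_1=e_1+\gamma(X-\frac12Y_b)$. Suppose that $\gamma\ne0$. Then $\mathfrak g$ contains $X-\frac12Y_b$ and $[e_1,X-\frac12Y_b]=e_1+\frac\gamma2X$, and hence it contains $X$ and $Y_b$. Line fields invariant under $X$ are constant, so $\mathfrak g$ contains all constant fields $\zeta$. By \eqref{rot}, $b\wedge\zeta=0$ for all $\zeta$. This is impossible, since $b\ne0$ and $n\ge2$. Thus $\gamma=0$.
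\end{prf}

\begin{lem}\label{lem-rigid}
If $c,\tilde c$ are semisimple CohFTs with the same unit and $\cH(\tilde c)=\cM\cH(c)$ for a quantum Miura transformation $\cM$, then $\tilde c=c$.
\end{lem}
\begin{prf}
At $\hbar=\e=0$ the two hierarchies coincide. Taking Hessians, we see that the multiplication by $e_\alpha$ for $\tilde c$ is the multiplication by some vector field for $c$. Applying both operators to the unit shows that this field is $e_\alpha$. So the two potentials are equal. The elements $\tilde H_{\alpha,q}$ and $\cM H_{\alpha,q}$ of $\cH(\tilde c)$ then agree at $\hbar=\e=0$, and hence
\begin{equation}\label{HM}
\tilde H_{\alpha,q}=\cM H_{\alpha,q}\quad\mbox{in }\fL.
\end{equation}

For $f\in\W_0$, let $f_{(0)}$ and $f_{(1)}$ be the values of $f$ and of the matrix $(\eta^{\mu\gamma}\p_{\gamma,-1}\p_{\nu,1}f)$ when all $p_a$ with $a\ne0$ are set to zero. They are power series in $p_0$. By \eqref{star},
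\[(f\star h)_{(1)}=f_{(0)}h_{(1)}+f_{(1)}h_{(0)}+\hbar\,f_{(1)}h_{(1)}.\]
So the function $f\mapsto\tr f_{(1)}$ vanishes on brackets, and on $Z$ it is independent of $p_0$. By \eqref{HM}, $\tr(\tilde H_{\alpha,2}-H_{\alpha,2})_{(1)}$ is independent of $p_0$. We differentiate it in $p_0^1$, use \eqref{string}, and take the coefficient of $\hbar^g$ at $p_0=0$, $\e=0$. This gives
\begin{equation}\label{inv}
\int_{\Mb_{g,3}}\DR_g(0,1,-1)\,\psi_1\sum_{j=1}^n(\tilde c-c)_{g,3}(\varphi_i,\varphi_j,\varphi_j)=0
\end{equation}
for all $g$ and $i$.

By Teleman's classification \cite{Tel}, $c=R.\omega$ and $\tilde c=\tilde R.\omega$. The potential determines the $R$-matrix up to right multiplication by the exponential of a series that is odd in $z$ and diagonal in the basis $\varphi_i$ \cite{Giv}. By Mumford's formula \cite{Mum} this means that $\tilde c=R.\omega'$, where $\omega'$ vanishes on mixed arguments and
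\[\omega'_{g,m}(\varphi_i,\dots,\varphi_i)=\kappa_i^{2g-2+m}\exp\Big(\sum_{l\ge1}t_{i,l}\,\mathrm{ch}_{2l-1}\Big),\qquad t_{i,l}\in\C.\]
Here $\mathrm{ch}$ is the Chern character of the Hodge bundle.

Suppose that $t_{i,g}\ne0$ for some $i$, with $g$ as small as possible. Every nontrivial term in the action of $R$ raises the cohomological degree. So $\tilde c-c$ and $\omega'-\omega$ agree in complex degree $2g-1$, which is the only degree that contributes to \eqref{inv} in genus $g$. Hence
\[t_{i,g}\,\kappa_i^{2g+1}\int_{\Mb_{g,3}}\DR_g(0,1,-1)\,\psi_1\,\mathrm{ch}_{2g-1}=0.\]
In genus $g$ the class $\mathrm{ch}_{2g-1}$ is a nonzero multiple of $\lambda_g\lambda_{g-1}$, and by \cite{CMW,Bur}
\[\int_{\Mb_{g,3}}\DR_g(0,1,-1)\,\psi_1\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{(2g)!}\ne0,\]
where $B_{2g}$ is the Bernoulli number. This contradiction shows that all $t_{i,l}$ vanish, so $\tilde c=c$.
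\end{prf}

\begin{prfn}{Theorem \ref{thm-conv}}
The conditions are sufficient by Theorem \ref{thm-main}. Conversely, assume \eqref{equiv}. By Lemma \ref{lem-b} the units agree and $b=se_1$ with $s\,\eta_{11}=0$. If $s=0$, then Lemma \ref{lem-rigid} gives $\tilde c=c$. If $s\ne0$, then $\eta_{11}=0$, and Theorem \ref{thm-main} gives $\cH(\tilde c)=\cM\cM_s^{-1}\cH(c^s)$. The theory $c^s$ has the same Frobenius algebra as $c$, so Lemma \ref{lem-rigid} applies and gives $\tilde c=c^s$.
\end{prfn}

\begin{thebibliography}{99}

\bibitem{BBL} T. Bargheer, N. Beisert, F. Loebbert, Long-range deformations for integrable spin chains, J. Phys. A 42 (2009), 285205.

\bibitem{Bas} A. Basalaev, $SL(2,\C)$ group action on cohomological field theories, arXiv:1405.6607.

\bibitem{BLS} X. Blot, D. Lewa\'nski, S. Shadrin, On the strong DR/DZ equivalence conjecture, arXiv:2405.12334.

\bibitem{BSS} X. Blot, A. Sauvaget, S. Shadrin, The master relation for polynomiality and equivalences of integrable systems, arXiv:2406.16632.

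\bibitem{Bur} A. Buryak, Double ramification cycles and integrable hierarchies, Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem{BGR} A. Buryak, J. Gu\'er\'e, P. Rossi, DR/DZ equivalence conjecture and tautological relations, arXiv:1705.03287.

\bibitem{BPS} A. Buryak, H. Posthuma, S. Shadrin, A polynomial bracket for the Dubrovin-Zhang hierarchies, arXiv:1009.5351.

\bibitem{BR} A. Buryak, P. Rossi, Double ramification cycles and quantum integrable systems, Lett. Math. Phys. 106 (2016), 289--317, arXiv:1503.03687.

\bibitem{BSSZ} A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine, Integrals of $\psi$-classes over double ramification cycles, Amer. J. Math. 137 (2015), 699--737, arXiv:1211.5273.

\bibitem{BT} A. Buryak, M. Troshkin, An application of the nonlinear reciprocal transformations in the theory of DR hierarchies, arXiv:2310.10150.

\bibitem{CMW} R. Cavalieri, S. Marcus, J. Wise, Polynomial families of tautological classes on $\mathcal M^{rt}_{g,n}$, J. Pure Appl. Algebra 216 (2012), 950--981.

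\bibitem{D} B. Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov-Witten invariants, arXiv:math/0108160.

\bibitem{DSS} P. Dunin-Barkowski, S. Shadrin, L. Spitz, Givental graphs and inversion symmetry, arXiv:1201.4930.

\bibitem{FP} E. V. Ferapontov, M. V. Pavlov, Reciprocal transformations of Hamiltonian operators of hydrodynamic type: nonlocal Hamiltonian formalism for linearly degenerate systems, J. Math. Phys. 44 (2003), 1150--1172.

\bibitem{Giv} A. Givental, Semisimple Frobenius structures at higher genus, Int. Math. Res. Not. (2001), 1265--1286.

\bibitem{GGRT} P. Goddard, J. Goldstone, C. Rebbi, C. B. Thorn, Quantum dynamics of a massless relativistic string, Nucl. Phys. B 56 (1973), 109--135.

\bibitem{Hain} R. Hain, Normal functions and the geometry of moduli spaces of curves, Handbook of Moduli, Vol. I, International Press, 2013, 527--578.

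\bibitem{JPPZ} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, Double ramification cycles on the moduli spaces of curves, Publ. Math. IH\'ES 125 (2017), 221--266.

\bibitem{LWZ} S.-Q. Liu, Z. Wang, Y. Zhang, Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds, arXiv:2109.01846.

\bibitem{LWZ3} S.-Q. Liu, Z. Wang, Y. Zhang, Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations, arXiv:2305.10851.

\bibitem{LXZ} S.-Q. Liu, D. Xu, Y. Zhang, The inversion symmetry of the WDVV equations and tau functions, arXiv:1012.5708.

\bibitem{LZ} S.-Q. Liu, Y. Zhang, Jacobi structures of evolutionary partial differential equations, Adv. Math. 227 (2011), 73--130.

\bibitem{MS} E. K. Morrison, I. A. B. Strachan, Modular Frobenius manifolds and their invariant flows, arXiv:1006.0649.

\bibitem{Mum} D. Mumford, Towards an enumerative geometry of the moduli space of curves, Arithmetic and Geometry, Vol. II, Birkh\"auser, 1983, 271--328.

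\bibitem{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures, J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem{SZ} F. A. Smirnov, A. B. Zamolodchikov, On space of integrable quantum field theories, Nucl. Phys. B 915 (2017), 363--383.

\bibitem{Sp1} P. Spelier, Polynomiality of the double ramification cycle, arXiv:2401.17421.

\bibitem{Sp2} P. Spelier, Splitting formulas for the logarithmic double ramification cycle, arXiv:2504.09726.

\bibitem{Tel} C. Teleman, The structure of 2D semi-simple field theories, Invent. Math. 188 (2012), 525--588.

\end{thebibliography}

\end{document}
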